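\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\ubu}{\underline{\mathbf{u}}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bnu}{\boldsymbol{\nu}}
\newcommand{\bfeta}{\boldsymbol{\eta}}
\newcommand{\hw}{\widehat{w}}
\newcommand{\hbr}{\widehat{\mathbf{r}}}

\begin{document}

\title{A short derivation of the amplitude equation\\
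for surface waves in variational problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Benzoni-Gavage and Coulombel [arXiv, 2015] proved that weakly nonlinear
surface waves of a variational boundary value problem obey a quadratic,
nonlocal amplitude equation. Its kernel is symmetric and, when a certain
matrix has no Jordan blocks, splits into homogeneous parts of degrees one
and two. We give a short, self-contained proof of this theorem. The interior
equations and the boundary conditions are merged into one balance law, the
solvability condition follows from the product rule, and the kernel comes
out as the third derivative of the energy evaluated on three linear waves.
Symmetry is then Schwarz's theorem and homogeneity is a change of variable,
with no assumption on Jordan blocks. The argument builds on the projection
method of elasticity, see Fu [CISM lectures, 2007], and on the Hamiltonian
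viewpoint of Al\`{\i}, Hunter and Parker [Stud. Appl. Math. 2002].
\end{abstract}

\noindent{\small\textbf{AMS subject classification:} 35L53, 35L50, 74J15, 74J30.}

\noindent{\small\textbf{Keywords:} surface wave, amplitude equation,
natural boundary condition, reciprocity, scale invariance.}

\tableofcontents

\section{Introduction}

A \emph{surface wave} travels along the boundary of a medium and dies out
with depth. When the medium has no length scale, all harmonics of such a wave
have the same speed, and a weak nonlinearity couples them over long times.
The resulting \emph{amplitude equation} goes back to Lardner \cite{Lardner}
and Parker and Talbot \cite{ParkerTalbot} for Rayleigh waves, and to Hunter
\cite{Hunter89} for first order hyperbolic systems. It involves a kernel
depending on three wave numbers, whose symmetry and size drive the existence
theory \cite{Hunter06}. Variational problems are a natural place to study
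this kernel, since Serre \cite{Serre} found that surface waves are the rule
for them.

Following up on \cite{BC12}, Benzoni-Gavage and Coulombel
\cite[Theorem 2]{BC} obtained the amplitude equation and the structure of
its kernel for a class of energies $W(\bu,\nabla\bu)$ that includes those of
hyperelasticity, as well as those studied by Austria and Hunter
\cite{AustriaHunter} in connection with liquid crystals. They expand the
interior and boundary operators separately, draw a Fredholm condition from
Green's formula, and integrate by parts again to absorb a boundary term.
Symmetry is checked by tracking twelve sums under two transpositions.
Homogeneity is read off a decomposition of the linear wave into pure
exponentials, which relies on Serre's theory and on the absence of Jordan
blocks. Coulombel and Williams \cite[Chapter 2]{CW} later revisited this
derivation for energies $W(\nabla\bu)$, with slow space variables added.

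Two shortcuts have long been known in mechanics, and we borrow from both.
The first is to project the equations of motion onto a linear wave, as in
the principle of virtual work or in Betti's \emph{reciprocity} theorem. Fu
\cite{Fu} gives a one-page derivation of this kind in elasticity, where the
energy does not depend on $\bu$ and the kernel has no part of degree one.
The second is to insert linear waves in the cubic part of the Lagrangian or
Hamiltonian, see Simmons \cite{Simmons}, Zabolotskaya \cite{Zabolotskaya},
and Al\`{\i}, Hunter and Parker \cite{AHP}, who also predict the degree of
the kernel by dimensional analysis. This explains the symmetry, but does not
by itself show that the equation is forced by the existence of a corrector.

Our purpose is to prove the whole theorem with the economy of these two
arguments. What we add is a formulation in which no computation is left to
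do. Inertia is absorbed in a reduced energy $E$, the boundary value problem
becomes the single statement that the field $\nabla E$ is \emph{balanced},
and it is $E$ that gets expanded. The proof then rests on the symmetry of
$D^2E$, which eliminates the corrector, and on that of $D^3E$, which is the
symmetry of the kernel. It needs neither the explicit quadratic operators,
nor Serre's theorem, nor the roots of the characteristic equation. Two
hypotheses of \cite{BC} drop out, namely those on Jordan blocks and on
oscillating modes.

The problem is set up in \S~\ref{ss:setting}--\S~\ref{ss:wnl}, and the
theorem is proved in \S~\ref{ss:main}. The kernel estimates of \cite{BC}
follow in \S~\ref{ss:bounds}, and the appendix shows that Jordan blocks do
occur. The Cauchy problem for the amplitude equation and the phase boundaries
also studied in \cite{BC} are not considered here.

\section{Amplitude equations by reciprocity}

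\subsection{Variational setting}\label{ss:setting}

Let $\bnu\in\R^d$ be a unit vector, $\Omega:=\{\bx\,;\ \bnu\cdot\bx>0\}$, and
let $W=W(\bu,F)$ be a smooth function on $\R^n\times\R^{n\times d}$. The
Lagrangian density $\frac12|\bu_t|^2-W(\bu,\nabla\bu)$ with natural boundary
conditions leads to
\[
\text{(NLBVP)}\qquad
\begin{cases}
\bu_{tt}+W_{\bu}(\bu,\nabla\bu)-\operatorname{div}W_F(\bu,\nabla\bu)=0
 &\text{in }\Omega,\\
W_F(\bu,\nabla\bu)\,\bnu=0 &\text{on }\partial\Omega.
\end{cases}
\]
As in \cite{BC}, we assume that for all $\bu\in\R^n$,
\begin{itemize}
\item[(H1)] $W_{\bu}(\bu,0)=0$,
\item[(H2)] $W_{\bu F}(\bu,0)=0$,
\item[(H3)] $W_{FF}(\bu,0)$ is positive on matrices of rank one,
\end{itemize}
and we fix a constant solution $\ubu$ of (NLBVP), that is, a state with
$W_F(\ubu,0)\bnu=0$.

By (H1), (H2) and their $\bu$-derivatives, the quadratic part of the Taylor
expansion of $W(\ubu+\bU,F)$ at $(0,0)$ depends on $F$ only, and the cubic
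part is $W_1+W_2$ with
\[
W_1:=\tfrac12\,e_{\alpha\beta j\gamma\ell}\,U_\alpha F_{\beta j}F_{\gamma\ell},
\qquad
W_2:=\tfrac16\,d_{\alpha j\beta\ell\gamma m}\,F_{\alpha j}F_{\beta\ell}F_{\gamma m}.
\]
Here repeated indices are summed, and the coefficients are the entries of
$W_{\bu FF}(\ubu,0)$ and $W_{FFF}(\ubu,0)$.

Throughout, the dot product and all multilinear forms are extended to complex
vectors without conjugation. A hat denotes the Fourier transform
$\int\ee^{-iky}(\cdot)\,\dif y$, so that
$2\pi\,\widehat{fg}=\widehat f*\widehat g$.

\subsection{Balanced fields and linear surface waves}\label{ss:lin}

We fix a real number $\tau\neq0$ and a real vector $\bfeta\perp\bnu$, and set
$y:=\tau t+\bfeta\cdot\bx$, $z:=\bnu\cdot\bx$. For
$X=(X^0,X^1,X^2)\in(\R^n)^3$, the \emph{reduced energy} is
\[
E(X):=W(\ubu+X^0,\;X^1\otimes\bfeta+X^2\otimes\bnu)-\tfrac12\tau^2|X^1|^2 .
\]
We write $J\bU:=(\bU,\bU_y,\bU_z)$, and say that a field
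$\Sigma=(\Sigma^0,\Sigma^1,\Sigma^2)$ is \emph{balanced} if
\[
\partial_y\Sigma^1+\partial_z\Sigma^2=\Sigma^0\quad\text{for }z>0,
\qquad \Sigma^2=0\quad\text{for }z=0 .
\]
For $\bu=\ubu+\bU(y,z)$ we have
$\nabla E(J\bU)=(W_{\bu},\,W_F\bfeta-\tau^2\bU_y,\,W_F\bnu)$. Hence $\bu$
solves (NLBVP) if and only if $\nabla E(J\bU)$ is balanced.

Let $A:=D^2E(0)$. This is a real symmetric matrix with $n\times n$ blocks
$A^{pq}$, $0\le p,q\le2$. By \S~\ref{ss:setting}, the blocks $A^{0q}$ and
$A^{p0}$ vanish, and $A^{22}$ is positive definite. The linearized problem is
\[
\text{(P1)}\qquad AJ\bv\ \text{ is balanced.}
\]

Under Fourier transform in $y$, the operator $J$ becomes
$J_kf:=(f,ikf,f')$, acting on functions of $z$, and balanced fields become
\emph{$k$-balanced}:
\begin{equation}\label{eq:bal}
(\Sigma^2)'=\Sigma^0-ik\Sigma^1,\qquad \Sigma^2(0)=0 .
\end{equation}
We shall meet this condition for $\Sigma=AJ_kf+G$, with $f\in L^2(\R^+)$ and
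$G$ bounded. The differential equation, taken in the sense of distributions,
then reads
\begin{equation}\label{eq:ode}
\big(A^{22}f'+ik(A^{12}+A^{21})f+G^2\big)'=k^2A^{11}f+G^0-ikG^1 .
\end{equation}
Since $A^{22}$ is invertible, it implies that $f$, and then $\Sigma^2$,
belong to $H^1(0,Z)$ for all $Z>0$. So the boundary condition makes sense and
the product rule applies.

We call $f\in L^2(\R^+;\C^n)$ a \emph{$k$-mode} if $AJ_kf$ is $k$-balanced,
that is, if $\ee^{iky}f(z)$ solves (P1). Our last assumption is the
following.\footnote{In \cite{BC}, (H4) also rules out interior solutions of
the form $\ee^{i(y+\xi z)}\bV_0$ with $\xi$ real. We do not need this.}
\begin{itemize}
\item[(H4)] The $1$-modes form a complex line, spanned by a function $\bV$.
\end{itemize}

\begin{lemma}\label{lem:modes}
Under {\rm(H1)--(H4)}, the $k$-modes for $k\neq0$ are the multiples of
\[
\hbr(k,z):=\begin{cases}\bV(kz),&k>0,\\ \overline{\bV(-kz)},&k<0,\end{cases}
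\]
and there is $\delta>0$ such that
$|\bV(z)|+|\bV'(z)|\lesssim\ee^{-\delta z}$.
\end{lemma}

\begin{proof}
As $A$ is real, conjugation exchanges $k$-modes and $(-k)$-modes. As
$A^{0q}=A^{p0}=0$, the dilation $f\mapsto f(\lambda\,\cdot)$, $\lambda>0$,
maps $k$-modes onto $\lambda k$-modes. This gives the first claim. By
\eqref{eq:ode} with $k=1$ and $G=0$, the function $\bV$ solves a linear ODE
with constant coefficients, so it is an exponential polynomial. Being square
integrable, it has only exponents of negative real part.
\end{proof}

The square integrable real solutions of (P1) thus have the form
$\widehat{\bv}=\hw(k)\,\hbr(k,z)$, or $\bv=w*_y\br$, for a real valued
\emph{amplitude} $w$. Then $\widehat{J\bv}=\hw R$, where
$R(k,\cdot):=J_k\hbr(k,\cdot)$. By the definition of $\hbr$ and
Lemma~\ref{lem:modes}, for $k\ne0$ and $\lambda>0$,
\begin{gather}
R(-k,z)=\overline{R(k,z)},\qquad
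R(\lambda k,z)=(R^0,\lambda R^1,\lambda R^2)(k,\lambda z),\label{eq:scal}\\
|R^0(k,z)|\lesssim\ee^{-\delta|k|z},\qquad
|R^1(k,z)|+|R^2(k,z)|\lesssim|k|\,\ee^{-\delta|k|z}.\label{eq:decay}
\end{gather}

\subsection{The corrector problem}\label{ss:wnl}

Let $\bU$ also depend on the slow time\footnote{The factor $1/2$ makes (P2)
coincide with the problem displayed in \cite{BC}. The choice $s=\eps t$
announced there would double the term $\tau\bv_{ys}$, hence the constant $c$
in Theorem~\ref{thm:main}, and change nothing else.} $s=\eps t/2$. This adds
$(\eps\tau\bU_{ys}+\frac14\eps^2\bU_{ss},0,0)$ to the field $\nabla E(J\bU)$.
With $\bU=\eps\bv+\eps^2\bw+\cdots$ and $T:=D^3E(0)$, Taylor's formula gives
(P1) at order $\eps$, and at order $\eps^2$
\[
\text{(P2)}\qquad AJ\bw+\Gamma\ \text{ is balanced,}\qquad
\Gamma:=(\tau\bv_{ys},0,0)+\tfrac12\,T(J\bv,J\bv,\cdot),
\]
where linear forms are identified with vectors. This is the problem (P2) of
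\cite{BC}, since both are the $\eps^2$ term of (NLBVP).

Let $\bv=w*_y\br$. The regularity of the amplitude is left implicit in
\cite{BC}. We only ask that $w(\cdot,s)\in H^1(\R)$, so that the quadratic
terms make sense up to $z=0$, and that $w$ be $C^1$ in $s$ with values in
$L^2(\R)$. We fix $s$ and omit it. Then
\begin{equation}\label{eq:source}
\begin{split}
\widehat\Gamma(k,z)={}&\big(ik\tau\,\hw_s(k)\,\hbr(k,z),0,0\big)\\
&+\frac1{4\pi}\int_\R T\big(R(k-\xi,z),R(\xi,z),\cdot\big)\,
\hw(k-\xi)\,\hw(\xi)\,\dif\xi .
\end{split}
\end{equation}
By \eqref{eq:decay}, the integrand is dominated, uniformly in $z$, by a
product of two $L^2$ functions of $\xi$. In particular
$\widehat\Gamma(k,\cdot)$ is bounded.

As in \cite{BC}, (P2) is understood through its Fourier transform in $y$. A
square integrable solution thus provides, for almost every $k$, a function
$f=\widehat{\bw}(k,\cdot)\in L^2(\R^+)$ such that
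$AJ_kf+\widehat\Gamma(k,\cdot)$ is $k$-balanced. The next lemma, a form of
Betti's reciprocity, eliminates $f$.

\begin{lemma}\label{lem:recip}
Assume {\rm(H1)--(H4)}. Let $k\neq0$ and $G\in L^\infty(\R^+;\C^{3n})$. If
$AJ_kf+G$ is $k$-balanced for some $f\in L^2(\R^+;\C^n)$, then
\[
\int_0^{+\infty}G(z)\cdot R(-k,z)\,\dif z=0 .
\]
\end{lemma}

\begin{proof}
Let $h:=\hbr(-k,\cdot)$. The field $\Sigma:=AJ_kf+G$ is $k$-balanced and
$\Pi:=AJ_{-k}h$ is $(-k)$-balanced, so the product rule and \eqref{eq:bal}
give
\[
(\Sigma^2\cdot h)'=\Sigma\cdot J_{-k}h,\qquad (\Pi^2\cdot f)'=\Pi\cdot J_kf .
\]
Since $A$ is symmetric, $\omega:=\Sigma^2\cdot h-\Pi^2\cdot f$ satisfies
$\omega'=G\cdot R(-k,\cdot)$, and $\omega(0)=0$. Hence the integral in the
statement is $I:=\lim_{z\to+\infty}\omega(z)$.

Now $h$ and $h'$ decay exponentially, so all terms in $\omega$ are integrable
except possibly $A^{22}f'\cdot h$. Therefore $\omega-g'\in L^1$, where
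$g:=A^{22}f\cdot h\in L^1$. The first fact gives $g(z)/z\to I$, and the second
then forces $I=0$.
\end{proof}

\subsection{The amplitude equation and its kernel}\label{ss:main}

The cubic part of $E$ is
$(W_1+W_2)(X^0,X^1\otimes\bfeta+X^2\otimes\bnu)$. Accordingly $T=T_1+T_2$,
where $T_m$ is the third derivative of the cubic polynomial coming from
$W_m$. This polynomial is homogeneous of degree $m+1$ in $(X^1,X^2)$.

\begin{theorem}\label{thm:main}
Assume {\rm(H1)--(H4)}, and let $\bv=w*_y\br$ be as in \S~\ref{ss:wnl}. If
{\rm(P2)} has a square integrable solution $\bw$, then for almost every $k$,
\begin{equation}\label{eq:amp}
a(k)\,\hw_s(k,s)+\int_\R b(-k,k-\xi,\xi)\,\hw(k-\xi,s)\,\hw(\xi,s)\,\dif\xi=0,
\end{equation}
where $a(k):=ic\sgn(k)$, $c:=\tau\int_0^{+\infty}|\hbr(1,z)|^2\,\dif z$, and
$b:=b_1+b_2$ with
\begin{equation}\label{eq:kernel}
b_m(\xi_1,\xi_2,\xi_3):=\frac1{4\pi}\int_0^{+\infty}
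T_m\big(R(\xi_1,z),R(\xi_2,z),R(\xi_3,z)\big)\,\dif z,\quad
\xi_1\xi_2\xi_3\neq0 .
\end{equation}
Moreover $a(-k)=\overline{a(k)}\neq0$ for $k\neq0$. Each $b_m$ is invariant
under all permutations of its arguments, satisfies
$b_m(-\xi_1,-\xi_2,-\xi_3)=\overline{b_m(\xi_1,\xi_2,\xi_3)}$, and is
positively homogeneous of degree $m$.
\end{theorem}

\begin{proof}
We apply Lemma~\ref{lem:recip} to $G=\widehat\Gamma(k,\cdot)$. The first term
in \eqref{eq:source} contributes
\[
ik\tau\,\hw_s(k)\int_0^{+\infty}|\bV(|k|z)|^2\,\dif z=a(k)\,\hw_s(k).
\]
The second contributes the integral in \eqref{eq:amp}, by the symmetry of $T$
and Fubini's theorem. The latter applies because the integrand in
\eqref{eq:source} is dominated uniformly in $z$ and $R(-k,\cdot)$ is
integrable.

The constant $c$ is real and nonzero, whence the claim on $a$. Being a third
derivative of a real polynomial, $T_m$ is symmetric and real. So $b_m$ is
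symmetric, and the conjugation rule follows from \eqref{eq:scal}. Finally,
\eqref{eq:scal} shows that multiplying the three wave numbers by $\lambda>0$
multiplies the integrand in \eqref{eq:kernel} by $\lambda^{m+1}$ and replaces
$z$ by $\lambda z$. Hence it multiplies $b_m$ by $\lambda^m$.
\end{proof}

\begin{remark}
The kernels \eqref{eq:kernel} are exactly those of \cite[Theorem 2]{BC}.
Indeed, with $\rho^{(p)}:=\hbr(\xi_p,z)$ and
$F^{(p)}_{\alpha j}:=\nu_j\partial_z\rho^{(p)}_\alpha
+i\xi_p\eta_j\rho^{(p)}_\alpha$, the integrand for $m=2$ is
$d_{\alpha j\beta\ell\gamma m}F^{(1)}_{\alpha j}F^{(2)}_{\beta\ell}
F^{(3)}_{\gamma m}$, and the one for $m=1$ is
\[
e_{\alpha\beta j\gamma\ell}\,\rho^{(1)}_\alpha F^{(2)}_{\beta j}F^{(3)}_{\gamma\ell}
+e_{\beta\alpha j\gamma\ell}\,F^{(1)}_{\alpha j}\rho^{(2)}_\beta F^{(3)}_{\gamma\ell}
+e_{\gamma\alpha j\beta\ell}\,F^{(1)}_{\alpha j}F^{(2)}_{\beta\ell}\rho^{(3)}_\gamma .
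\]
Multiplying out these three products gives the twelve sums written there.
\end{remark}

\begin{remark}
The proof works one frequency at a time. It only needs
$\widehat{\bw}(k,\cdot)\in L^2(\R^+)$, with no control as $k\to0$. This
matters because correctors are typically singular at $k=0$, see \cite{CW}.

Correctors in $L^\infty_y(L^2_z)$, which need not have a pointwise Fourier
transform, are handled by the same argument. Take $h:=\phi*_y\br$ with
$\widehat\phi\in C_c^\infty(\R\setminus\{0\})$. It solves (P1) and is a
Schwartz function on the closed half-plane. Repeat the proof of
Lemma~\ref{lem:recip} with $f=\bw$, $G=\Gamma$, $J$ in place of $J_{\pm k}$,
and each dot product integrated in $y$. These pairings make sense because
\eqref{eq:ode}, with $\partial_y$ for $ik$, shows that $\bw$ and $\Sigma^2$
are locally absolutely continuous in $z$ with values in a weighted negative
Sobolev space. We get $\iint\Gamma\cdot Jh\,\dif y\,\dif z=0$, which by
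Plancherel's theorem is \eqref{eq:amp} tested against $\widehat\phi(-k)$.
\end{remark}

\subsection{Estimates on the kernel}\label{ss:bounds}

The study of the Cauchy problem in \cite{BC} relies on two bounds of the type
introduced by Hunter \cite{Hunter06}. They are called (C1) and (C2) there,
and are proved in the absence of Jordan blocks \cite[Lemma 2]{BC}. They hold
in general.

\begin{corollary}
Under {\rm(H1)--(H4)}, with $\mu:=\min(|\xi_1|,|\xi_2|,|\xi_3|)>0$,
\[
\frac{|b_1(\xi_1,\xi_2,\xi_3)|}{|\xi_1\xi_2\xi_3|^{1/2}}\lesssim\mu^{-1/2},
\qquad
\frac{|b_2(\xi_1,\xi_2,\xi_3)|}{|\xi_1\xi_2\xi_3|^{1/2}}\lesssim\mu^{1/2}.
\]
\end{corollary}

\begin{proof}
By symmetry we may assume $|\xi_1|\le|\xi_2|\le|\xi_3|$. By \eqref{eq:decay},
the integrand in \eqref{eq:kernel} is
$\lesssim|\xi_2\xi_3|\,\ee^{-\delta|\xi_3|z}$ for $m=1$, and
$\lesssim|\xi_1\xi_2\xi_3|\,\ee^{-\delta|\xi_3|z}$ for $m=2$. Thus
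$|b_1|\lesssim|\xi_2|$ and $|b_2|\lesssim\mu|\xi_2|$, while
$|\xi_1\xi_2\xi_3|^{1/2}\ge\mu^{1/2}|\xi_2|$.
\end{proof}

\section*{Appendix}
\renewcommand{\theproposition}{A.\arabic{proposition}}

The additional assumption made in \cite{BC} is that the stable matrix
$\mathbf S$ provided by Serre's theorem, for which $\bV'=\mathbf S\bV$, is
diagonalizable. The following example, which is not used above, shows that
this is a true restriction.

\begin{proposition}
There is an energy that satisfies {\rm(H1)--(H4)} and has no oscillating
interior solution, and for which $\bV$ solves no equation $\bV'=\mathbf S\bV$
with $\mathbf S$ diagonalizable.
\end{proposition}

\begin{proof}
Take $n=d=2$, $\tau=1$, $\bfeta=(1,0)$ and $\bnu=(0,1)$. Denoting by $p$ and
$q$ the columns of $F$, let
\[
W:=\tfrac12|q|^2+q\cdot Kp+\tfrac12\,p\cdot Hp,\quad
K:=-\begin{pmatrix}0&11/4\\1&0\end{pmatrix},\quad
H:=\begin{pmatrix}26&0\\0&41/16\end{pmatrix},
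\]
plus any homogeneous cubic polynomial in $F$. Then (H1) and (H2) are clear.
So is (H3), since $\xi_1^2H+\xi_1\xi_2(K+K^{T})+\xi_2^2I$ has a positive
diagonal and determinant
$\frac{533}{8}\xi_1^4+\frac{29}{2}\xi_1^2\xi_2^2+\xi_2^4>0$ for
$(\xi_1,\xi_2)\neq0$. The $1$-modes are the square integrable solutions of
\[
f''+i(K+K^{T})f'-(H-I)f=0,\qquad f'(0)+iKf(0)=0 .
\]
The characteristic polynomial is $(\lambda^2-25/4)^2$, which has no imaginary
root. The square integrable solutions of the ODE are spanned by
\[
\ee^{-5z/2}\,(1,\,-2i)\qquad\text{and}\qquad
\bV(z):=\ee^{-5z/2}\,(1-3z,\;2i+6iz).
\]
The boundary operator equals $(-8,4i)$ on the first and $0$ on the second.
So (H4) holds, and $\bV$ is not a sum of pure exponentials.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AHP} G.~Al\`{\i}, J.~K. Hunter and D.~F. Parker.
Hamiltonian equations for scale-invariant waves.
\emph{Stud. Appl. Math.} 108:305--321, 2002.

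\bibitem{AustriaHunter} L.~Austria and J.~K. Hunter.
Nonlinear variational surface waves.
\emph{Commun. Inf. Syst.} 13:3--43, 2013.

\bibitem{BC12} S.~Benzoni-Gavage and J.-F. Coulombel.
On the amplitude equations for weakly nonlinear surface waves.
\emph{Arch. Ration. Mech. Anal.} 205:871--925, 2012.

\bibitem{BC} S.~Benzoni-Gavage and J.-F. Coulombel.
Amplitude equations for weakly nonlinear surface waves in variational
problems. arXiv:1510.01119, 2015.

\bibitem{CW} J.-F. Coulombel and M.~Williams.
Geometric optics for surface waves in nonlinear elasticity.
arXiv:1604.04546, 2016.

\bibitem{Fu} Y.~B. Fu.
Linear and nonlinear wave propagation in coated or uncoated elastic
half-spaces. In \emph{Waves in Nonlinear Pre-Stressed Materials}, CISM
Courses and Lectures, pages 103--127. Springer, 2007.

\bibitem{Hunter89} J.~K. Hunter.
Nonlinear surface waves.
\emph{Contemp. Math.} 100:185--202, 1989.

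\bibitem{Hunter06} J.~K. Hunter.
Short-time existence for scale-invariant Hamiltonian waves.
\emph{J. Hyperbolic Differ. Equ.} 3:247--267, 2006.

\bibitem{Lardner} R.~W. Lardner.
Nonlinear surface waves on an elastic solid.
\emph{Int. J. Engng Sci.} 21:1331--1342, 1983.

\bibitem{ParkerTalbot} D.~F. Parker and F.~M. Talbot.
Analysis and computation for nonlinear elastic surface waves of permanent
form. \emph{J. Elasticity} 15:389--426, 1985.

\bibitem{Serre} D.~Serre.
Second order initial boundary-value problems of variational type.
\emph{J. Funct. Anal.} 236:409--446, 2006.

\bibitem{Simmons} W.~F. Simmons.
A variational method for weak resonant wave interactions.
\emph{Proc. Roy. Soc. London Ser. A} 309:551--577, 1969.

\bibitem{Zabolotskaya} E.~A. Zabolotskaya.
Nonlinear propagation of plane and circular Rayleigh waves in isotropic
solids. \emph{J. Acoust. Soc. Am.} 91:2569--2575, 1992.

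\end{thebibliography}

\end{document}
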